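\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aut}{aut}

\title{Large induced forests of prescribed shape in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can a prescribed forest be if it is to appear as an induced subgraph of $G(n,p)$? In the sparse regime the answer was known only for very regular forests, such as independent sets, matchings and paths. We show that the first moment gives the answer for every forest of bounded degree. If $C/n\le p\le 0.99$ and such a forest on $k$ vertices has at least $(1+\eps)^k$ induced copies in expectation, then it appears with high probability. This proves a conjecture of Cooley, Dragani\'c, Kang and Sudakov in a sharper form. For small $p$ it also determines the largest induced matching and the longest induced path up to an additive error of $\eps/p$. For unbounded degrees, we show that any given tree of maximum degree $\Delta$ on at most $2\log_q(np/(C\Delta))$ vertices appears, where $q=\frac1{1-p}$. This is best possible up to the absolute constant $C$.
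\end{abstract}

\section{Introduction}

We write $G(n,p)$ for the random graph on $[n]=\{1,\dots,n\}$ in which the pairs form edges independently with probability $p$, and we put $q=1/(1-p)$ and $d=np$. An event holds with high probability (whp) if its probability is $1-o(1)$ as $n\to\infty$. We are interested in which large sparse graphs are whp induced subgraphs of $G(n,p)$.

The model case is the edgeless graph. For constant $p$, the independence number was found by Bollob\'as and Erd\H{o}s~\cite{BE} and by Matula~\cite{Mat}. Frieze~\cite{Fri} treated the sparse regime. He showed that when $d$ is a large constant, the independence number is whp
\[
\frac2p\big(\ln d-\ln\ln d-\ln2+1\pm\eps\big).
\]
Thus the first moment prediction, whose leading term is $2\log_q d$, is correct up to a small multiple of $1/p$.

The largest induced tree also has about $2\log_q d$ vertices, by results of Erd\H{o}s and Palka~\cite{EP} and of de la Vega~\cite{dlV}. Finer results of this kind are now available. For example, Akhmejanova, Kozhevnikov and Zhukovskii~\cite{AKZ} located the order of the largest induced forest of bounded degree to within $o(1/p)$; see also~\cite{AK,Hof} for denser graphs. In the sparse regime such results leave the shape of the tree or forest unspecified.

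Prescribing the shape is harder. Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS} proved that for $C/n\le p\le0.99$ the largest induced matching whp has $(1\pm\eps)\log_q d$ edges, extending work of Clark~\cite{Cla} on constant $p$. They conjectured~\cite[Conjecture~5.1]{CDKS} that in the same range, with $C=C(\Delta,\eps)$, any given tree with maximum degree $\Delta$ and $(2-\eps)\log_q d$ vertices is whp an induced subgraph. Dragani\'c~\cite{Dra} made the same conjecture and proved it for $p\ge n^{-1/2}(\ln n)^{10/9}$.

For smaller $p$, Dragani\'c, Glock and Krivelevich~\cite{DGK} proved the conjecture for paths, and obtained the analogous statement for disjoint copies of a fixed tree. Like the theorem of~\cite{CDKS}, their results give only the leading term. (For paths, two-point concentration is known when $p\ge n^{-1/2}(\ln n)^2$, see~\cite{DS}.) For general trees of bounded degree, the best result we know of is due to Gir\~ao and Hurley~\cite{GH}. They find all such trees simultaneously, but only up to order $\Omega(n/(d\ln^2d))$, which is smaller than the conjectured order by a factor of about $\ln^3d$.

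In this paper we prove the conjecture, and we reach the precision of Frieze's theorem for every forest of bounded degree. If $F$ has $k$ vertices and $\aut(F)$ automorphisms, then the expected number of vertex sets inducing a copy of $F$ is
\begin{equation}\label{eq:mu}
\mu(F)=\frac{n(n-1)\cdots(n-k+1)}{\aut(F)}\,p^{e(F)}(1-p)^{\binom k2-e(F)}.
\end{equation}

\begin{thm}\label{thm:exact}
For all $\Delta\in\mathbb N$ and $\eps\in(0,1)$ there is $C$ such that the following holds for $C/n\le p\le0.99$. Let $F=F(n)$ be a forest with $k=k(n)\ge1$ vertices and maximum degree at most $\Delta$. If $\mu(F)\ge(1+\eps)^k$, then whp $G(n,p)$ contains an induced copy of $F$. If $\mu(F)\le(1-\eps)^k$, then whp it does not.
\end{thm}

In particular, the error terms $\eps(\ln d)/p$ for matchings in~\cite{CDKS} and for paths in~\cite{DGK} improve to $\eps/p$.

\begin{cor}\label{cor:match}
For every $\eps>0$ there is $C$ such that for $C/n\le p\le1/C$, whp the largest induced matching in $G(n,p)$ has
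\[
\log_q\left(np\sqrt{\frac{e}{2\ln(np)}}\right)\pm\frac\eps p
\]
edges, and the longest induced path has $2\log_q(np)\pm\eps/p$ vertices.
\end{cor}

Our second theorem allows the maximum degree to grow with $n$, up to a constant fraction of $np$.

\begin{thm}\label{thm:degree}
There is an absolute constant $C$ such that the following holds for $C/n\le p\le0.99$. Let $F=F(n)$ be a forest with $k$ vertices and maximum degree at most $\Delta=\Delta(n)\ge1$. Suppose that
\begin{enumerate}[(i)]
\item $\displaystyle k\le2\log_q\frac{np}{C(\Delta+\ln(np))}$, or
\item $F$ is a tree and $\displaystyle k\le2\log_q\frac{np}{C\Delta}$.
\end{enumerate}
Then whp $G(n,p)$ contains an induced copy of $F$.
\end{thm}

The conjecture follows at once from part (ii). Both parts are best possible up to the value of $C$, as we check in Appendix~\ref{app:opt}.

The proofs in~\cite{Fri,CDKS,DGK} obtain an exponentially small lower bound on the probability of success from the second moment, and then apply a concentration inequality. The latter step gives up a small fraction of the vertices. A matching can afford this, and a path can be reassembled from the pieces, but a general tree cannot. We instead weight the copies of $F$ so that the second moment stays \emph{bounded}. The weights come from a random embedding of $F$ into a sparse random subgraph of $G(n,p)$, in which each chosen vertex is balanced against the candidates that were passed over. A sharp threshold in the number of vertices then turns constant probability into high probability.

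Several ingredients have predecessors. Weighted second moments were used by Achlioptas and Peres~\cite{AP} and, for independent sets, by Dani and Moore~\cite{DM}. Our weights are a form of quiet planting in the sense of Krzakala and Zdeborov\'a~\cite{KZ}. The embedding uses the pre-emptive greedy strategy of Gir\~ao and Hurley~\cite{GH}, which goes back to~\cite{ABC}. The sharp threshold argument follows the scheme of Friedgut~\cite{Fgt} and relies on a theorem of Hatami~\cite{Hat}.

\section{Large induced forests: proof of Theorems~\ref{thm:exact} and~\ref{thm:degree}}\label{sec:main}

From now on ``contains'' means ``contains as an induced subgraph''. We put $\ell=\ln q$. Since $p\le0.99$, we have $p\le\ell\le5p$ and $q\le100$. We use the inequalities of Chernoff and Azuma as in~\cite{JLR}. In particular, a binomial variable with mean at most $b$ is at least $a$ with probability at most $(eb/a)^a$. When a proof splits into cases, we pass to subsequences of $n$ without comment.

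The theorems follow from two lemmas. The first, proved in Section~\ref{sec:sharp}, says that a constant probability of success is enough.

\begin{lem}\label{lem:sharp}
Fix $c,\eps\in(0,1)$. Let $1/n\le p\le0.99$ and let $F=F(n)$ be a forest. If $G(\lfloor(1-\eps)n\rfloor,p)$ contains $F$ with probability at least $c$ for all large $n$, then whp $G(n,p)$ contains $F$.
\end{lem}

The second says that in the second moment method we may ignore all pairs of copies with a small intersection. For a $k$-set $A\subseteq[n]$, let $I_A$ indicate that $A$ induces a copy of $F$. Put
\[
\delta=\frac1{400}\qquad\text{and}\qquad R(F)=\frac1{\mu(F)^2}\sum_{|A\cap A'|\ge\delta k}\EE[I_AI_{A'}],
\]
where the sum is over ordered pairs of $k$-sets. We consider forests $F$ with $k$ vertices and maximum degree at most $\Delta$, where
\begin{equation}\label{eq:setting}
p\le0.99,\qquad1\le\Delta\le k,\qquad r:=\frac{np}\Delta,\qquad\ln r\le k\ell\le3\ln r.
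\end{equation}

\begin{lem}\label{lem:second}
For every $\eps>0$ there is $r_0$ such that the following holds for all large $n$. If \eqref{eq:setting} holds, $r\ge r_0$ and $R(F)\le e^{-\eps k}$, then $G(n,p)$ contains $F$ with probability at least $1/28$.
\end{lem}

The proof of Lemma~\ref{lem:second} occupies Sections~\ref{sec:second} and~\ref{sec:embed}. To deduce the theorems we need two estimates on $R(F)$. The first counts intersections by their order and number of components, as in~\cite{Dra,DGK}.

\begin{claim}\label{cl:R1}
There is an absolute constant $C_1$ such that $R(F)\le e^{-k}$ whenever \eqref{eq:setting} holds and condition (i) or (ii) of Theorem~\ref{thm:degree} holds with $C=C_1$.
\end{claim}

\begin{proof}
Either condition implies $r\ge C_1$, and so $k\le3n(\ln r)/r\le n/2$. Counting embeddings instead of vertex sets does not change the ratio $R(F)$. Identify $V(F)$ with a subset of $[n]$, and condition on the identity being an induced embedding.

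For an injection $\psi:V(F)\to[n]$, let $S=\psi^{-1}(V(F))$, and suppose that $F[S]$ has $s$ vertices and $\kappa$ components. The map $\psi$ can be an induced embedding only if $\psi|_S$ is an isomorphism from $F[S]$ to $F[\psi(S)]$. In that case the conditioning multiplies its probability by at most $p^{\kappa-s}q^{s^2/2}$. Given $S$, there are at most $k^\kappa\Delta^{s-\kappa}$ such restrictions $\psi|_S$, and each is shared by at most a $(2/n)^s$ fraction of all injections. Hence
\[
R(F)\le\sum_{|S|\ge\delta k}a_S,\qquad\text{where}\quad a_S=\Big(\frac2r\Big)^s\Big(\frac{kp}\Delta\Big)^\kappa q^{s^2/2}.
\]
There are at most $2^k$ terms, so it suffices to show that $a_S\le e^{-2k}$.

Under (i) we use $(kp/\Delta)^\kappa\le(3(\Delta+\ln d)/\Delta)^s$, which gives $a_S\le(6/C_1)^{\delta k}$.

Now assume (ii). If $s\le4k/5$, then $q^{s/2}\le r^{4/5}$, so $a_S\le(6r^{-1/5}\ln r)^{\delta k}$. Suppose that $s>4k/5$. Since $F$ is a tree, $\kappa\le1+\Delta(k-s)$. As $(x/\Delta)^\Delta\le e^{x/e}$ for $x>0$, we get
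\[
(kp/\Delta)^\kappa\le k\,e^{kp(k-s)/e}\le k\,q^{s(k-s)/2}.
\]
Therefore $a_S\le k(2q^{k/2}/r)^s\le k(2/C_1)^{4k/5}$.

All three bounds are at most $e^{-2k}$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Decreasing $\Delta$ preserves (i) and (ii), so we may assume that $1\le\Delta\le k$. Put $n'=\lfloor n/2\rfloor$ and $r'=n'p/\Delta$, and note that $r'\ge C/3$. If $C\ge3C_1$, then (i) or (ii) holds with $n',C_1$ in place of $n,C$. In particular $k\ell\le2\ln r'$.

If $k\ell<\ln r'$, add isolated vertices to $F$ until $\ln r'\le k\ell\le\ln r'+5$. The enlarged forest satisfies (i) with $n',C_1$, because for large $C$
\[
q^{k/2}\le e^3\sqrt{r'}\le\frac{r'}{C_1(2+\ln r')}\le\frac{n'p}{C_1(\Delta+\ln(n'p))}.
\]
By Claim~\ref{cl:R1} and Lemma~\ref{lem:second}, $G(n',p)$ contains $F$ with probability at least $1/28$. Now apply Lemma~\ref{lem:sharp}.
\end{proof}

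For the second estimate, observe that if $kp\ge1$ and $N\le jk$, then
\begin{equation}\label{eq:bin}
\pr\big(\mathrm{Bin}(N,p)\le\Delta j\big)\le q^{-N}\sum_{i\le\Delta j}\frac{(jkpq)^i}{i!}\le q^{-N}\big(e(100kp)^\Delta\big)^j.
\end{equation}

\begin{claim}\label{cl:R2}
Suppose that \eqref{eq:setting} holds, that $d$ is large in terms of $\Delta$, and that $k\ell\ge(2-\delta)\ln d$. Then $R(F)\le\exp(2kd^{-\delta/8})/\mu(F)$.
\end{claim}

\begin{proof}
Fix $A$. By symmetry, $\mu(F)R(F)$ is the sum of $\EE[I_{A'}\mid I_A=1]$ over all $A'$ with $j:=|A'\setminus A|\le(1-\delta)k$. For given $j$ there are at most $(kn)^j/j!^2\le(k^2d)^j/j!^2$ such sets. The number of pairs inside $A'$ but not inside $A$ is
\[
N=j\Big(k-\frac{j+1}2\Big)\ge\frac j2\big((1+\delta)k-1\big),
\]
so $q^{-N}\le(10d^{-1-\delta/3})^j$. If $I_{A'}=1$, then at most $\Delta j$ of these pairs are edges. By \eqref{eq:bin},
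\[
\mu(F)R(F)\le\sum_{j\ge0}\frac{\big(10e(300\ln d)^\Delta k^2d^{-\delta/3}\big)^j}{j!^2}\le\sum_{j\ge0}\frac{(kd^{-\delta/8})^{2j}}{j!^2}\le\exp(2kd^{-\delta/8}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $k$ is bounded, then $\mu(F)\to\infty$. So $\mu(F)\le(1-\eps)^k$ forces $k\to\infty$, and the second assertion follows from Markov's inequality.

Now let $\mu(F)\ge(1+\eps)^k$, where we may assume that $\eps\le1/4$. If $k\ell<(2-\delta)\ln d$, then Theorem~\ref{thm:degree}(i) applies, so assume otherwise. Since $e(F)\le k$, inequality \eqref{eq:bin}, with $j=k$ and with $1$ in place of $\Delta$, gives
\[
1\le\mu(F)\le\binom nkq^{-\binom k2}(100ekp)^k\le\big(10^4dq^{-k/2}\big)^k.
\]
Thus $k\ell\le2\ln(10^4d)$. For large $C$ it follows that $k\le\eps n/16$, and that \eqref{eq:setting} holds with $n'=\lfloor(1-\eps/8)n\rfloor$ in place of $n$. The expected number of copies of $F$ in $G(n',p)$ is at least
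\[
\mu(F)\Big(\frac{n'-k}n\Big)^k\ge(1+\eps)^k(1-\eps/4)^k\ge e^{\eps k/2}.
\]
By Claim~\ref{cl:R2}, we have $R(F)\le e^{-\eps k/4}$ in $G(n',p)$. Lemmas~\ref{lem:second} and~\ref{lem:sharp} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:match}]
In this proof $o(1)$ refers to $C\to\infty$. For $k=(2+o(1))(\ln d)/p$, formula \eqref{eq:mu} gives
\[
\mu(F)^{1/k}=(1+o(1))\,n\,p^{e(F)/k}q^{-k/2}\aut(F)^{-1/k}.
\]
A matching has $\aut(F)=2^{k/2}(k/2)!$, so the right-hand side is $(1+o(1))\,d\sqrt{e/(2\ln d)}\,q^{-k/2}$. For a path it is $(1+o(1))\,dq^{-k/2}$. In both cases this is $1+o(1)$ at the centre of the stated interval. Changing $k$ by $\eps/p$ changes $q^{-k/2}$ by a factor of at least $e^{\eps/2}$, while rounding changes it by a factor of $1+o(1)$. Now apply Theorem~\ref{thm:exact} at the two ends of the interval.
\end{proof}

\section{Sharp threshold using Hatami's theorem: proof of Lemma~\ref{lem:sharp}}\label{sec:sharp}

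Containing $F$ is not a monotone property of the edge set, but it is preserved when vertices are added. We therefore realise the random graph as a random induced subgraph of a much larger fixed graph. Write $U_y$ for the random subset of $[M]$ which includes each element independently with probability $y$. The following is~\cite[Corollary~2.10]{Hat}, with the total influence expressed by the Margulis--Russo formula.

\begin{thm}[Hatami]\label{thm:hatami}
For all $B,c,\alpha>0$ there is $s$ such that the following holds for every $M$. Let $\mathcal U$ be an increasing family of subsets of $[M]$, and let $f(y)=\pr(U_y\in\mathcal U)$. If $0<y\le1/2$, $f(y)\ge c$ and $yf'(y)\le B$, then some $S\subseteq[M]$ with $|S|\le s$ satisfies $\pr(U_y\cup S\in\mathcal U)\ge1-\alpha$.
\end{thm}

For graphs $G$ and $J$, let $G+J$ be obtained from their disjoint union by adding each edge between them independently with probability $p$.

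\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
Fix $\alpha\in(0,c/4)$, and let $s$ be given by Theorem~\ref{thm:hatami} for $4/\eps$, $c/2$ and $\alpha$. Let $M$ be very large in terms of $n$, and put
\[
y_1=(1-3\eps/4)\frac nM,\qquad y_2=(1-\eps/2)\frac nM,\qquad n'=\lfloor(1-\eps/4)n\rfloor.
\]

Let $\Gamma\sim G(M,p)$. For $|S|\le s$ and $i\in\{1,2\}$, let $f_{S,i}$ be the probability, given $\Gamma$, that $\Gamma[U_{y_i}\cup S]$ contains $F$. Changing the edges at one vertex outside $S$ changes $f_{S,i}$ by at most $n/M$. By Azuma's inequality, $f_{S,i}$ differs from $\EE[f_{S,i}\mid\Gamma[S]]$ by more than $\alpha$ with probability at most $2\exp(-\alpha^2M/(2n^2))$. There are at most $2(M+1)^s$ pairs $(S,i)$, so we can fix a graph $\Gamma$ for which this never happens.

The conditional expectation above is the probability that $G(N,p)+\Gamma[S]$ contains $F$, where $N\sim\mathrm{Bin}(M-|S|,y_i)$. By Chebyshev's inequality, whp $N\ge(1-\eps)n$ when $i=1$, and whp $N\le n'$ when $i=2$. Hence, for large $n$,
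\begin{equation}\label{eq:host}
f_{\emptyset,1}\ge c/2\qquad\text{and}\qquad f_{S,2}\le\pr\big(G(n',p)+\Gamma[S]\text{ contains }F\big)+2\alpha.
\end{equation}

Let $\mathcal U$ be the increasing family of sets $U$ such that $\Gamma[U]$ contains $F$. By the mean value theorem, some $y\in[y_1,y_2]$ satisfies $yf'(y)\le y_2/(y_2-y_1)\le4/\eps$. Theorem~\ref{thm:hatami} and monotonicity give a set $S$ with $|S|\le s$ and $f_{S,2}\ge1-\alpha$. Put $J=\Gamma[S]$. By \eqref{eq:host}, $G(n',p)+J$ contains $F$ with probability at least $1-3\alpha$.

Now let $G\sim G(n,p)$ and expose $G_0=G[\{1,\dots,n'\}]$. By Markov's inequality, with probability at least $1-6\alpha$ the graph $G_0$ is such that $G_0+J$ contains $F$ with probability at least $1/2$. An induced copy of $F$ meets $J$ in an induced forest. So for each such $G_0$ there is a forest $J'$ on at most $s$ vertices (possibly none) such that $G_0+J'$ contains $F$ with probability at least $2^{-s-1}$.

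Fix $h\in\mathbb N$, split the remaining vertices into $h$ nearly equal parts, and expose the edges inside the parts. Every nonempty forest with $a$ vertices and $b$ edges satisfies $n^ap^b\ge n$. So by the usual second moment argument for fixed graphs, whp each part contains every forest on at most $s$ vertices. Choose a copy of $J'$ in each part and expose the edges from these copies to $G_0$. This gives $h$ independent trials, so $G$ fails to contain $F$ with probability at most
\[
6\alpha+(1-2^{-s-1})^h+o(1).
\]
Let $h\to\infty$ and then $\alpha\to0$.
\end{proof}

\section{Weighted second moment method: proof of Lemma~\ref{lem:second}}\label{sec:second}

For $p>n^{-1/4}$ no weights are needed, and the short calculation is in Appendix~\ref{app:dense}. In this section and the next we assume \eqref{eq:setting} and $p\le n^{-1/4}$. Put $\gamma=\min\{\eps/20,1/100\}$, let $r$ and $n$ be large in terms of $\gamma$, and define
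\[
\theta=r^{-2/3},\qquad m=\lceil r^{1/4}\rceil,\qquad K=n(1-e^{-\theta\ell}).
\]
Then
\begin{equation}\label{eq:par}
K=(1+o(1))\theta np=(1+o(1))\Delta r^{1/3},\qquad\Delta m\le\gamma K,\qquad Kk\le\frac n{\sqrt r},\qquad k\ge\frac1p\ge n^{1/4}.
\end{equation}

Fix a root in each component of $F$, and let $\kappa=k-e(F)$ be the number of roots. The next lemma, proved in Section~\ref{sec:embed}, embeds $F$ in a random graph of average degree about $K$ while leaving many options at every step.

\begin{lem}\label{lem:embed}
There is a randomised procedure whose input is a graph $H$ on $[n]$ and a set $P\subseteq[n]$ of size $\lceil\gamma n\rceil$, and which has the following properties.
\begin{enumerate}[(a)]
\item In each step it \emph{offers} a set of $m$ vertices, disjoint from all sets offered earlier. It then \emph{picks} a uniformly random vertex of this set as the image $\varphi(x)$ of a new vertex $x$ of $F$.
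\item It either fails at some point, or succeeds after $k$ steps. If it succeeds, then $\varphi$ is an induced embedding of $F$ in $H$ which maps all roots into $P$.
\item For every input and every map $\psi$, the probability that it succeeds with $\varphi=\psi$ is at most $(1-7\gamma)^{-k}K^{-e(F)}|P|^{-\kappa}$.
\item If $H\sim G(n,K/n)$, then it succeeds with probability $1-o(1)$, uniformly in $P$.
\end{enumerate}
\end{lem}

\subsection{The weights}

We record a run of the procedure, successful or not, by the vector $g\in\mathbb R^n$ given by
\[
g_v=\begin{cases}1&\text{if $v$ was picked,}\\-1/(m-1)&\text{if $v$ was offered but not picked,}\\0&\text{otherwise.}\end{cases}
\]
Note that $\|g\|_\infty\le1$, $\|g\|_1\le2k$ and $\|g\|_2^2\le km/(m-1)\le2k$. The negative entries make $g$ a sum of martingale differences, however irregular $H$ may be.

\begin{claim}\label{cl:mgf}
Fix the input $(H,P)$ and a vector $h$ with $\|h\|_\infty\le1$ and $\|h\|_2^2\le2k$. Then for every real $\lambda$,
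\[
\EE\,e^{\lambda\ip gh}\le\exp\big(2\lambda^2e^{2|\lambda|}k/m\big).
\]
\end{claim}

\begin{proof}
A step which offers $O$ and picks $v$ contributes
\[
\zeta=h_v-\frac1{m-1}\sum_{w\in O\setminus\{v\}}h_w=\frac m{m-1}\Big(h_v-\frac1m\sum_{w\in O}h_w\Big)
\]
to $\ip gh$. We have $|\zeta|\le2$. Given the past and $O$, the variable $\zeta$ has mean $0$ and variance at most $\frac2m\sum_{w\in O}h_w^2$. Since $e^x\le1+x+x^2e^{|x|}/2$, the conditional expectation of
\[
\exp\Big(\lambda\zeta-\frac{\lambda^2e^{2|\lambda|}}m\sum_{w\in O}h_w^2\Big)
\]
is at most $1$. So the product of these quantities over all steps has expectation at most $1$. The offered sets are disjoint, so the sums $\sum_{w\in O}h_w^2$ add up to at most $2k$.
\end{proof}

A \emph{Poisson multigraph of rate $a$} is a multigraph $\bM$ on $[n]$ whose edge multiplicities $x_{uv}$ are independent Poisson variables with mean $a$. For such an $\bM$ and for $\|g\|_\infty\le1$, define
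\[
L_g(\bM)=\prod_{u<v}(1-g_ug_v)^{x_{uv}}e^{ag_ug_v},
\]
where $0^0=1$. This weight is nonnegative, and it vanishes if $\bM$ has an edge between two picked vertices. For fixed $g$ and $h$, the identity $\EE\,y^{x_{uv}}=e^{a(y-1)}$ gives
\begin{equation}\label{eq:L}
\EE L_g(\bM)=1,\qquad\EE[L_g(\bM)L_h(\bM)]=\exp\Big(a\sum_{u<v}g_uh_ug_vh_v\Big)\le e^{a\ip gh^2/2}.
\end{equation}

Let $\bG$ be a Poisson multigraph of rate $\ell$. Its underlying simple graph $G$ is distributed as $G(n,p)$. Form $\bH$ by keeping each edge of $\bG$ independently with probability $\theta$. Then $\bH$ and $\bG-\bH$ are independent Poisson multigraphs of rates $\theta\ell$ and $(1-\theta)\ell$, and the simple graph $H$ underlying $\bH$ is distributed as $G(n,K/n)$.

Run the procedure on $H$ and an independent uniformly random set $P$ of size $\lceil\gamma n\rceil$, and let $g$ be the resulting vector. Put $\tau=e^{\gamma k}q^{k^2/2}$. For a $k$-set $A$, let $\mathcal E_A$ be the event that the procedure succeeds with image $A$ and that $L_g(\bG-\bH)\le\tau$. Our weighted count of the copies of $F$ is
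\[
Y=\sum_AY_A,\qquad\text{where}\quad Y_A=\EE\big[L_g(\bG-\bH)\one_{\mathcal E_A}\,\big|\,\bG\big].
\]
Suppose that $\mathcal E_A$ holds and $L_g(\bG-\bH)>0$. Then every edge of $\bG$ inside $A$ lies in $\bH$, so $G[A]=H[A]$ is a copy of $F$. Thus $Y_A>0$ implies $I_A=1$.

\begin{claim}\label{cl:first}
$\EE Y\ge1/2$.
\end{claim}

\begin{proof}
Condition on $\bH$, on $P$ and on a successful run, and write $L=L_g(\bG-\bH)$. By \eqref{eq:L}, we have $\EE L=1$ and
\[
\EE L^2\le\exp\big(\ell k^2(1+3/m)/2\big)\le e^{\gamma k/2}q^{k^2/2},
\]
where we used $k\ell\le3\ln r$. So $\EE[L\one_{L>\tau}]\le\EE L^2/\tau\le e^{-\gamma k/2}=o(1)$. The claim follows from Lemma~\ref{lem:embed}(d).
\end{proof}

\subsection{Large intersections}

For pairs with a large intersection we only need to know that no copy has much more than its share of the weight.

\begin{claim}\label{cl:large}
For every $A$ we have $Y_A\le e^{10\gamma k}I_A/\mu(F)$.
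\end{claim}

\begin{proof}
Fix $\bG$ with $I_A=1$. A run contributes to $Y_A$ only if $\varphi$ is one of the $\aut(F)$ isomorphisms $\psi:F\to G[A]$. For a given $\psi$, three things must happen. All edges of $\bG$ inside $A$ must be kept, which has probability at most $\theta^{e(F)}$. The images of the roots must lie in $P$, which has probability at most $(|P|/n)^\kappa$. Finally the procedure must produce $\psi$. By Lemma~\ref{lem:embed}(c) and \eqref{eq:par},
\[
Y_A\le\tau\aut(F)(1-7\gamma)^{-k}(\theta/K)^{e(F)}n^{-\kappa}\le e^{9\gamma k}\,\frac{\aut(F)\,q^{k^2/2}}{n^kp^{e(F)}}.
\]
By \eqref{eq:mu}, the last fraction is at most $q^{3k/2}/\mu(F)$. Since $p=o(1)$, we have $q^{3k/2}\le e^{\gamma k}$.
\end{proof}

\subsection{Small intersections}

Without weights, these pairs would contribute a factor exponential in $n$ when $d$ is constant.

\begin{claim}\label{cl:small}
$\displaystyle\sum_{|A\cap A'|<\delta k}\EE[Y_AY_{A'}]\le6$.
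\end{claim}

\begin{proof}
Denote the sum by $\Sigma$. Put $\Lambda=(\ln r)/32$. For $0<a\le1$, let $\lambda_a$ be a normal variable with mean $0$ and variance $a$, and define
\[
\Phi_a(w)=\EE\big[e^{\lambda_aw}\one_{|\lambda_a|\le\Lambda}\big]=e^{aw^2/2}\,\pr(|\lambda_a+aw|\le\Lambda).
\]
The second expression shows that
\begin{equation}\label{eq:Phi}
e^{aw^2/2}\le2\Phi_a(w)\qquad\text{whenever }a|w|\le\Lambda/2.
\end{equation}
The first expression, together with the symmetry of $\lambda_a$, shows that $\Phi_a$ is a power series with nonnegative coefficients. Since $\ip gh^j=\ip{g^{\otimes j}}{h^{\otimes j}}$, the symmetric bilinear form
\[
\mathcal B(\nu,\nu')=\sum_{g,h}\nu(g)\nu'(h)\Phi_\ell(\ip gh)
\]
on finitely supported functions $\nu,\nu':\mathbb R^n\to\mathbb R$ is positive semidefinite.

\medskip\noindent\textbf{Step 1: two runs on different graphs.}
Let $(\bH,P,g)$ and $(\bH',P',g')$ be two copies of our experiment which are conditionally independent given $\bG$. Split the edges of $\bG$ into $\bM_{11},\bM_{10},\bM_{01},\bM_{00}$, according to whether they lie in both of $\bH$ and $\bH'$, in $\bH$ only, in $\bH'$ only, or in neither. These are independent Poisson multigraphs, and $\bM_{10}$ and $\bM_{01}$ have rate $\theta(1-\theta)\ell$. Moreover,
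\[
L_g(\bG-\bH)=L_g(\bM_{01})L_g(\bM_{00}),\qquad L_{g'}(\bG-\bH')=L_{g'}(\bM_{10})L_{g'}(\bM_{00}).
\]
If fewer than $\delta k$ vertices are picked in both runs, then
\[
|\ip g{g'}|\le\delta k+\frac{\|g\|_1+\|g'\|_1}{m-1}\le2\delta k,
\]
and hence $\ell|\ip g{g'}|\le6\delta\ln r\le\Lambda/2$. Therefore
\[
\Sigma\le\EE\big[L_g(\bG-\bH)L_{g'}(\bG-\bH')\one_{\ell|\ip g{g'}|\le\Lambda/2}\big].
\]
The multigraph $\bM_{00}$ is independent of $(\bM_{10},\bM_{01},g,g')$. Averaging over it by \eqref{eq:L}, and then using \eqref{eq:Phi}, we obtain
\begin{equation}\label{eq:cross}
\Sigma\le2\,\EE\big[L_g(\bM_{01})L_{g'}(\bM_{10})\Phi_\ell(\ip g{g'})\big].
\end{equation}

\medskip\noindent\textbf{Step 2: reduction to two runs on the same graph.}
We cannot average over $\bM_{01}$ in the same way, because $g'$ depends on it. Instead, condition on $\bM_{11},\bM_{10},\bM_{01}$, which makes $g$ and $g'$ independent, and put
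\[
\nu(h)=\pr(g=h\mid\bH)\,L_h(\bM_{01}),\qquad\nu'(h)=\pr(g'=h\mid\bH')\,L_h(\bM_{10}).
\]
The right-hand side of \eqref{eq:cross} is $2\,\EE\mathcal B(\nu,\nu')$. As $\mathcal B$ is positive semidefinite, $2\mathcal B(\nu,\nu')\le\mathcal B(\nu,\nu)+\mathcal B(\nu',\nu')$. The last two terms have the same distribution, so
\[
\Sigma\le2\,\EE\mathcal B(\nu,\nu)=2\,\EE\big[L_g(\bM_{01})L_{\tilde g}(\bM_{01})\Phi_\ell(\ip g{\tilde g})\big].
\]
Here $g$ and $\tilde g$ come from independent runs on the \emph{same} graph $H$, each with its own random set $P$.

\medskip\noindent\textbf{Step 3: the martingale estimate.}
Now $\bM_{01}$ is independent of $(g,\tilde g)$. Write $W=\ip g{\tilde g}$. Since $|W|\le2k$, we always have $\theta\ell|W|\le6\theta\ln r\le\Lambda/2$. So \eqref{eq:L} and \eqref{eq:Phi} give
\[
\Sigma\le2\,\EE\big[e^{\theta\ell W^2/2}\Phi_\ell(W)\big]\le4\,\EE\big[\Phi_{\theta\ell}(W)\Phi_\ell(W)\big]\le4\,\EE\big[e^{\lambda W}\one_{|\lambda|\le2\Lambda}\big],
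\]
where $\lambda$ is an independent normal variable with mean $0$ and variance $(1+\theta)\ell$. For $|\lambda|\le2\Lambda$ we have $e^{2|\lambda|}\le r^{1/8}\le\sqrt m$. Apply Claim~\ref{cl:mgf} with $h=\tilde g$, conditionally on $\lambda$, $H$, $P$ and $\tilde g$. This yields
\[
\Sigma\le4\,\EE\exp\Big(\frac{2\lambda^2k}{\sqrt m}\Big)=4\Big(1-\frac{4(1+\theta)k\ell}{\sqrt m}\Big)^{-1/2}\le6,
\]
since $k\ell\le3\ln r$ and $r$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second} for $p\le n^{-1/4}$]
By Claims~\ref{cl:large} and~\ref{cl:small}, we have $\EE Y^2\le6+e^{20\gamma k}R(F)\le7$. By Claim~\ref{cl:first} and the Cauchy--Schwarz inequality, $G$ contains $F$ with probability at least
\[
\pr(Y>0)\ge\frac{(\EE Y)^2}{\EE Y^2}\ge\frac1{28}.\qedhere
\]
\end{proof}

\section{Random embedding: proof of Lemma~\ref{lem:embed}}\label{sec:embed}

When $K$ is constant, a naive greedy embedding eventually reaches a vertex with no usable neighbour. Following the idea of~\cite{GH}, we keep track of the vertices that are running short of usable neighbours, and we embed their children before it is too late.

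All neighbourhoods are taken in $H$, and $N[X]$ denotes the set $X$ together with all its neighbours. Put $t=\lceil k/\Delta\rceil\le2k/\Delta$. By \eqref{eq:setting} and \eqref{eq:par},
\begin{equation}\label{eq:t}
Kt\ge\frac{kr^{1/3}}2,\qquad\frac{K^2t}n\le8kp\,r^{-1/3}\le r^{-1/4},\qquad\frac nt\le\Delta^2r\le8K^3.
\end{equation}

\begin{defn}
Let $S,X\subseteq[n]$ and $u\in[n]$. A neighbour $v$ of $u$ is \emph{$(S,X)$-spoiled for $u$} if $v\in S\cup X$, or if $v$ has a neighbour other than $u$ in $S\cup N[X\cup\{u\}]$. Let $D(u;S,X)$ be the set of neighbours of $u$ outside $P$ which are not $(S,X)$-spoiled for $u$. We call $u$ \emph{$(S,X)$-critical} if $|D(u;S,X)|<(1-4\gamma)K$. Finally, let $\sigma(S,X)$ be the number of pairs $(u,v)$ such that $u\in X$, $v\in N(u)\setminus S$ and $v$ is $(S,X)$-spoiled for $u$.
\end{defn}

Being spoiled and being critical are preserved when $S$ and $X$ grow. Note also that $\sigma(S,X)$ does not depend on the edges inside $S$.

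\subsection{Local sparsity}

In this subsection $H\sim G(n,K/n)$.

\begin{claim}\label{cl:sigma}
Fix $S,X\subseteq[n]$ with $1\le|X|=j\le t$ and $|S|\le Kj$, and let $z=K^2j/n$. Then
\[
\pr\big(\sigma(S,X)\ge\gamma Kj\big)\le2z^{\gamma Kj/8}.
\]
\end{claim}

\begin{proof}
By \eqref{eq:t} we have $z\le r^{-1/4}$. For each $v\notin S\cup X$, examine the pairs from $v$ to $X$ in a fixed order, stopping if an edge is found. Call this the \emph{first edge} of $v$, and let $Q$ be the set of vertices which have one. Then $|Q|$ is binomial with mean at most $Kj$. With $b=Kjz^{-1/4}$ we get
\[
\pr(|Q|\ge b)\le(ez^{1/4})^b\le z^{Kj/8}.
\]

Condition on an outcome with $|Q|<b$. Call an edge \emph{extra} if it lies inside $S\cup X\cup Q$, does not lie inside $S$, and is not a first edge. Extra edges can occur only at unexamined pairs, and at most $2b\cdot3b$ pairs are eligible. So their number is binomial with mean at most $6b^2K/n=6Kjz^{1/2}$. It is at least $\gamma Kj/2$ with probability at most
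\[
(12ez^{1/2}/\gamma)^{\gamma Kj/2}\le z^{\gamma Kj/8}.
\]

Consider a pair $(u,v)$ counted by $\sigma(S,X)$. If $uv$ is extra, charge the pair to $uv$. Otherwise $v\in Q$ and $uv$ is its first edge. Since $v$ is spoiled, it lies in an extra edge, and we charge the pair to that edge. Each extra edge is charged at most twice, and the claim follows.
\end{proof}

Call $H$ \emph{good} if
\begin{itemize}
\item[(G1)] $\sigma(\emptyset,X)<\gamma K|X|$ whenever $1\le|X|\le t$, and
\item[(G2)] $|N[S]|\le\gamma^2n/2$ whenever $|S|\le k$.
\end{itemize}

\begin{claim}\label{cl:good}
Whp $H$ is good.
\end{claim}

\begin{proof}
For $j\le t$ and $z=K^2j/n\le1/2$ we have
\[
\frac{en}j\,z^{\gamma K/8}=\frac jn\,eK^4z^{\gamma K/8-2}\le\frac j{2n},
\]
as $K$ is large. By Claim~\ref{cl:sigma}, (G1) fails with probability at most $2\sum_{j=1}^t(j/(2n))^j=o(1)$.

For a fixed set $S$ of size at most $k$, the variable $|N[S]\setminus S|$ is binomial with mean at most $Kk\le n/\sqrt r$. For large $r$ it is at least $\gamma^2n/4$ with probability at most $e^{-n}$. Since $k\le\gamma^2n/4$, a union bound over at most $2^n$ sets gives (G2).
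\end{proof}

\subsection{The procedure}

If $H$ is not good, the procedure fails at once. Otherwise it maintains the set $S$ of picked vertices and an auxiliary set $X$, both initially empty. All unspecified choices are made by a fixed rule. We use two operations.
\begin{itemize}
\item To \emph{expand} a vertex $u=\varphi(x)$ from a set $D\subseteq N(u)$, go through the children of $x$. For each child, offer a uniformly random $m$-subset of the vertices of $D$ not yet offered, and pick its image from this subset.
\item To \emph{close} $X$, add $(S,X)$-critical vertices to $X$ one at a time, until there is none outside $X$. If $|X|$ reaches $t$, the procedure fails.
\end{itemize}

We first close $X$. Then, while some vertex of $F$ is not embedded, we perform the following round. Here $S_0$ and $X_0$ denote the two sets at the start of the round, and
\[
D_i=D\big(u_i;S_0,X_0\cup\{u_0,\dots,u_i\}\big).
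\]
\begin{enumerate}[1.]
\item If $S_0$ has an unexpanded vertex, let $u_0$ be such a vertex. Otherwise, offer a uniformly random $m$-subset of the vertices of $P\setminus(N[S_0]\cup X_0)$ not yet offered, and pick from it the image $u_0$ of a new root. In either case, expand $u_0$ from $D_0$.
\item Close $X$. List $X\setminus(X_0\cup\{u_0\})$ as $u_1,\dots,u_j$, in such a way that each $u_i$ has at most $2\gamma K$ neighbours which are $(\emptyset,\{u_0,\dots,u_i\})$-spoiled for it.
\item For $i=1,\dots,j$ in turn, if $u_i$ currently lies in $S$ and is unexpanded, expand it from $D_i$.
\end{enumerate}

The ordering in part 2 exists. Indeed, let $Z$ be a nonempty subset of $X\setminus(X_0\cup\{u_0\})$. Then $|Z\cup\{u_0\}|\le t$, so (G1) gives $\sigma(\emptyset,Z\cup\{u_0\})<2\gamma K|Z|$. Hence some vertex of $Z$ can be placed last among the vertices of $Z$, and we build the list backwards.

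\begin{claim}\label{cl:inv}
Unless the procedure fails, every round can be carried out, and the following hold at the start of each round.
\begin{itemize}
\item[(I1)] No vertex outside $X$ is $(S,X)$-critical.
\item[(I2)] Every vertex of $S\cap X$ has been expanded.
\item[(I3)] The offered sets are disjoint, and $\varphi$ is an induced embedding of the part of $F$ embedded so far.
\end{itemize}
Moreover, given the history before a step, the vertex picked in that step is uniform on a set of size at least $(1-\gamma)|P|$ for a root, and at least $(1-7\gamma)K$ for any other vertex.
\end{claim}

\begin{proof}
The three properties hold after the initial closing. Assume that they hold at the start of a round.

A new root is drawn from a set of size at least $|P|-\gamma^2n/2-t-mk\ge(1-\gamma)|P|$, by (G2) and \eqref{eq:par}. Its image lies outside $N[S_0]$, so this step preserves (I3).

We have $u_0\notin X_0$, either by (I2) or by the choice of the root. Also $u_i\notin X_0$ for $i\ge1$. So by (I1), no $u_i$ is $(S_0,X_0)$-critical. A neighbour of $u_i$ which is $(S_0,X_0\cup\{u_0,\dots,u_i\})$-spoiled is $(S_0,X_0)$-spoiled or $(\emptyset,\{u_0,\dots,u_i\})$-spoiled, and $D_0=D(u_0;S_0,X_0)$. Hence $|D_i|\ge(1-6\gamma)K$ for all $i\ge0$.

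Just before $u_i$ is expanded, each vertex of $S$ lies in $S_0\cup\{u_0\}$ or is adjacent to one of $u_0,\dots,u_{i-1}$. By the definition of $D_i$, it follows that $D_i$ is an independent set disjoint from $S$, and that its vertices have no neighbour in $S$ other than $u_i$. Every vertex offered earlier lies in $P$ or is adjacent to a previously expanded vertex, and so does not lie in $D_i$. Thus the expansion preserves (I3). Each child is uniform on a set of size at least $|D_i|-\Delta m\ge(1-7\gamma)K$.

Property (I1) holds after part 2. Each vertex added to $S$ in part 3 is adjacent to a vertex of $X$. Adding such a vertex to $S$ does not change which neighbours are spoiled for any $u\notin X$. So (I1) still holds at the end of the round.

Finally we check (I2). No vertex of $X_0$ is picked during the round, and $u_0$ is expanded. Suppose that $u_i$, with $i\ge1$, lies in $S$ at the end of the round. Since $u_i\notin D_h$ for $h\ge i$, it was already in $S$ when its turn came in part 3. Hence it has been expanded.
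\end{proof}

\subsection{The probability of failure}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Parts (a) and (b) follow from Claim~\ref{cl:inv}.

Call an induced subforest $F'$ of $F$ \emph{initial} if it includes the parent of each of its non-root vertices. Suppose that $F'$ is initial, with $\kappa'$ roots and hence $e(F')$ other vertices. Multiplying the conditional probabilities from Claim~\ref{cl:inv}, we see that for every input and every map $\psi$ on $V(F')$,
\begin{equation}\label{eq:spread}
\pr\big(\text{all of $F'$ is embedded according to $\psi$}\big)\le(1-7\gamma)^{-k}K^{-e(F')}|P|^{-\kappa'}.
\end{equation}
Taking $F'=F$ gives (c).

For (d), fix $P$ and let $H\sim G(n,K/n)$. Call a set $S$ of size at most $k$ \emph{bad} if there is a set $X$ of size $t$ such that
\begin{equation}\label{eq:bad}
\sigma(S,X)\ge\gamma Kt\qquad\text{or}\qquad e\big(X,[n]\setminus(P\cup S\cup X)\big)<(1-3\gamma)Kt.
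\end{equation}
Suppose that the procedure fails on a good graph. At that moment $|X|=t$, and every $u\in X$ is $(S,X)$-critical by monotonicity. Each edge $uv$ with $u\in X$ and $v\notin P\cup S\cup X$ either has $v\in D(u;S,X)$ or is counted by $\sigma(S,X)$. So there are fewer than $(1-4\gamma)Kt+\sigma(S,X)$ such edges, and the current set $S$ is bad.

Now fix $S$ and $X$. The edge count in \eqref{eq:bad} is binomial with mean between $(1-2\gamma)Kt$ and $Kt$. By Chernoff's inequality and Claim~\ref{cl:sigma}, which applies since $k\le Kt$, the event \eqref{eq:bad} has probability at most $3e^{-\gamma^2Kt/2}$. By \eqref{eq:t} there are at most $(8eK^3)^t$ choices of $X$. As $K$ is large, a fixed set $S$ is therefore bad with probability at most $e^{-\gamma^2Kt/4}$. Moreover, this event is independent of the edges inside $S$.

There are at most $2^k$ initial subforests $F'$, including the empty one. Each has at most $n^{e(F')}|P|^{\kappa'}$ injections $\psi$ into $[n]$ which map its roots into $P$. For each such $\psi$, the probability that the edges of $\psi(F')$ lie in $H$ and that $\psi(V(F'))$ is bad is at most $(K/n)^{e(F')}e^{-\gamma^2Kt/4}$. Given $H$, the probability that the procedure follows $\psi$ is bounded by \eqref{eq:spread}. When we multiply these bounds, the powers of $n$, $K$ and $|P|$ cancel. So the probability that $H$ is good and the procedure fails is at most
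\[
2^k(1-7\gamma)^{-k}e^{-\gamma^2Kt/4}\le4^k\exp\big(-\gamma^2kr^{1/3}/8\big)=o(1).
\]
Together with Claim~\ref{cl:good}, this proves (d).
\end{proof}

\section{Concluding remarks}

We have shown that the expected number of copies decides, up to a factor $(1\pm\eps)^k$, whether a given forest of bounded degree is an induced subgraph of $G(n,p)$. For unbounded degrees, Theorem~\ref{thm:degree} gives the optimal bound in terms of $\Delta$, up to the constant $C$. It does not locate the threshold for each individual forest. It would be interesting to know how fast $\Delta$ may grow in Theorem~\ref{thm:exact}.

Our results concern one forest at a time, whereas Gir\~ao and Hurley~\cite{GH} find all of their smaller trees in the same random graph. A union bound over all trees would require a failure probability exponentially small in $k$, and Lemma~\ref{lem:sharp} does not provide this. We expect that the simultaneous statement is true, but we have not proved it.

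\begin{conj}
For all $\Delta\ge2$ and $\eps>0$ there is $C$ such that for $C/n\le p\le0.99$, whp $G(n,p)$ simultaneously contains induced copies of all trees with maximum degree at most $\Delta$ and at most $(2-\eps)\log_q(np)$ vertices.
\end{conj}

\appendix

\section{Proof of Lemma~\ref{lem:second} for large $p$}\label{app:dense}

Let $p>n^{-1/4}$. By \eqref{eq:setting}, we have $k\le3n^{1/4}\ln n$ and $q^{\delta k/2}\le n^{1/100}$.

Suppose that $|A\cap A'|=s$. Any given forest on $A\cap A'$ is the graph induced there with probability at least $p^sq^{-s^2/2}$. The indicator $I_{A'}$ depends on the graph induced on $A$ only through the graph induced on $A\cap A'$. Therefore
\[
\EE[I_{A'}\mid I_A=1]\le p^{-s}q^{s^2/2}\,\EE I_{A'}.
\]
At most a $(k^2/n)^s$ fraction of all $k$-sets meet $A$ in exactly $s$ vertices. Hence $Z=\sum_AI_A$ satisfies
\[
\frac{\EE Z^2}{(\EE Z)^2}\le R(F)+\sum_{0\le s<\delta k}\Big(\frac{k^2q^{\delta k/2}}{np}\Big)^s\le1+\sum_{s\ge0}n^{-s/5}\le3.
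\]
So $\pr(Z>0)\ge1/3$.\qed

\section{Optimality of Theorem~\ref{thm:degree}}\label{app:opt}

\begin{prop}
Let $3/n\le p\le0.99$.
\begin{enumerate}[(a)]
\item If $k\ge2\log_q(10^3d/\ln d)$, then whp $G(n,p)$ has no independent set of size $k$.
\item If $2\le\Delta\le\min\{k,d\}$ and $k\ge2\log_q(10^6d/\Delta)$, then there is a tree with $k$ vertices and maximum degree at most $\Delta$ which whp is not an induced subgraph of $G(n,p)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both parts the hypotheses imply that $k\ge1/p$ and $k\to\infty$.

For (a), we have $k\ge(\ln d)/\ell$, so $n/k\le5d/\ln d$. The expected number of independent $k$-sets is at most $(10e(n/k)q^{-k/2})^k\le(e/20)^k=o(1)$.

For (b), take a path with $j=\lceil k/(\Delta-1)\rceil$ vertices, and attach $a_i\le\Delta-2$ leaves to its $i$th vertex, where $\sum_ia_i=k-j$. Call this tree $T$. Since $a_i!\ge\Delta^{a_i}e^{-\Delta}$ and $\Delta j\le3k$, we have
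\[
\aut(T)\ge\prod_ia_i!\ge\Delta^{k-j}e^{-\Delta j}\ge\Delta^ke^{-2\Delta j}\ge(\Delta/e^6)^k.
\]
By \eqref{eq:mu},
\[
\mu(T)\le\frac1p\Big(\frac{e^6d}\Delta\,q^{3/2-k/2}\Big)^k\le k2^{-k}=o(1).
\]
Markov's inequality completes both parts.
\end{proof}

\end{document}
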